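\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\wir}{wir}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\dist}{d}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{alphcor}[alphtheorem]{Corollary}

\title{Coarse wirings into finitely presented groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the coarse wiring profiles of one hyperbolic group in another need not stabilise as the permitted congestion grows. This answers a question of Barrett and Hume in the negative for Cayley graphs. Among one-ended hyperbolic targets with no two-ended splitting, stabilisation can fail exactly for the virtual surface groups.
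\end{abstract}

\maketitle

\section{Introduction}

Given a finite graph $\Gamma$ and a graph $Y$, a \emph{wiring} of $\Gamma$ in $Y$ sends each vertex to a vertex, and each edge to a walk between the images of its ends. It is a \emph{coarse $k$-wiring} if each vertex of $Y$ is the image of at most $k$ vertices and each edge of $Y$ lies on at most $k$ of the walks. Its \emph{volume} is the number of vertices of $Y$ that it uses. We write $\wir^k(\Gamma\to Y)$ for the least volume of a coarse $k$-wiring, or $\infty$ if there is none.

Coarse wirings are a discrete form of the thick embeddings of Kolmogorov--Barzdin \cite{KB} and Gromov--Guth \cite{GG}. They were introduced by Barrett and Hume \cite{BH}, who used them to estimate volumes of thick embeddings in symmetric spaces. To a pair $X$, $Y$ of bounded-degree graphs they attach the \emph{wiring profiles}
$$
\wir^k_{X\to Y}(n)=\max\{\wir^k(\Gamma\to Y):\Gamma\subset X,\ |V\Gamma|\le n\}.
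$$
As usual, $f\lesssim g$ means that $f(n)\le Ag(An)+A$ for some constant $A$ and all $n$, and $f\simeq g$ means $f\lesssim g\lesssim f$.

The profiles can only decrease as $k$ grows. They behave well under quasi-isometries of $X$ and $Y$, but at the price of changing $k$. To obtain a single invariant of a pair of groups, one would therefore like the choice of a large $k$ not to matter.

\begin{question}[\cite{BH}]\label{q}
Do the profiles \emph{stabilise}? That is, is there some $k$ such that $\wir^{k'}_{X\to Y}\simeq\wir^{k}_{X\to Y}$ for all $k'\ge k$?
\end{question}

Raistrick \cite{Rai} showed that the answer is negative for general graphs, by building $X$ and $Y$ for the purpose. To our knowledge the question has remained open for Cayley graphs, and even under the sole assumption that $Y$ is vertex-transitive. We show that the answer is negative for a pair of hyperbolic groups. Throughout, a \emph{surface group} is the fundamental group of a closed hyperbolic surface.

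\begin{alphtheorem}\label{thm:A}
Let $Y$ be a Cayley graph of a virtual surface group. There are a Cayley graph $X$ of a hyperbolic group and an integer $M$ such that, for every $k\ge M$, the profile $\wir^k_{X\to Y}$ is finite and
$$
\wir^{k}_{X\to Y}\not\lesssim\wir^{Mk}_{X\to Y}.
$$
\end{alphtheorem}

Among one-ended hyperbolic groups with no two-ended splitting, these are the only targets for which stabilisation can fail. In all the others, congestion can be removed one graph at a time, at a cost independent of the size of the graph.

\begin{alphtheorem}\label{thm:B}
Let $Y$ be a Cayley graph of a one-ended hyperbolic group which is not a virtual surface group and does not split over a two-ended subgroup. For every $\Delta$ there is an integer $C$ such that
$$
\wir^{C}(\Gamma\to Y)\le Ck^{C}\wir^{k}(\Gamma\to Y)
$$
for all $k\ge1$ and all finite graphs $\Gamma$ of maximum degree at most $\Delta$. In particular, the profiles $\wir^k_{X\to Y}$ stabilise for every bounded-degree graph $X$.
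\end{alphtheorem}

A constant map is a coarse $n$-wiring of any $n$-vertex graph, so Theorem~\ref{thm:B} also wires every such graph in volume $Cn^C$. Applied to expanders, this recovers the polynomial lower bound of Bensaid, Genevois and Tessera \cite{BGT} on the separation profile of $Y$.

Behind Theorem~\ref{thm:A} is a trade-off between volume and congestion which holds in every finitely presented group that is not virtually free. We write $\tw$ for treewidth.

\begin{alphtheorem}\label{thm:C}
Let $Y$ be a Cayley graph of a finitely presented group which is not virtually free. For every $\Delta$ there is $C$ such that
$$
\wir^k(\Gamma\to Y)\le Cn^3\exp\big(C\tw(\Gamma)/k\big)
$$
for all $k\ge C$ and all $n$-vertex graphs $\Gamma$ of maximum degree at most $\Delta$.
\end{alphtheorem}

For surface groups the exponent has the right order. Thus wiring profiles in the hyperbolic plane are governed by the separation profile $\sep_X$ of the source, whose definition is recalled in Section~\ref{sec:prelim}.

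\begin{alphcor}\label{cor:D}
Let $Y$ be a Cayley graph of a virtual surface group and let $X$ have bounded degree. There is $C$ such that, for all $k\ge C$ and $n\ge1$,
$$
\frac{\sep_X(n)}{Ck}\ \le\ \log\big(1+\wir^k_{X\to Y}(n)\big)\ \le\ \frac{C\sep_X(n)}{k}+C\log(n+1).
$$
\end{alphcor}

We do not classify all hyperbolic targets. For example, we do not know the answer to Question~\ref{q} when $Y$ comes from an amalgam of two closed hyperbolic $3$-manifold groups over $\Z$.

\subsection*{Outline}
We consider three kinds of target in turn.
\begin{enumerate}
\item In a one-ended finitely presented group, concentric spheres give many disjoint connected sets, and spheres with suitably different centres cross. Section~\ref{sec:fp} chains such spheres along a tree to prove Theorem~\ref{thm:C}.
\item For the groups in Theorem~\ref{thm:B}, no finite set separates the boundary, even locally. Section~\ref{sec:rigid} uses this to push a wiring towards the boundary and halve its congestion.
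\item In a surface group the volume is essentially $\exp(\sep_X(n)/k)$. If $\sep_X$ is a power of $n$, a change of $k$ can be absorbed by rescaling $n$. Section~\ref{sec:surface} shows that it cannot be absorbed when $\sep_X$ is superlogarithmic and subpolynomial. A group of Lazarovich and Le Coz \cite{LL} has such a profile.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}
Graphs are simple, and Cayley graphs are taken with respect to finite generating sets. We write $V\Gamma$ and $E\Gamma$ for the vertex and edge sets of $\Gamma$. A set of vertices is \emph{connected} if it induces a connected subgraph. Walks may have length zero. The closed ball of radius $r$ about $u$ is $B(u,r)$, and in a Cayley graph we put $B(r)=B(1,r)$.

A map between the vertex sets of connected bounded-degree graphs is \emph{regular} if it is Lipschitz and its fibres have bounded size. Quasi-isometries and inclusions of finitely generated subgroups are regular.

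For a finite graph $\Gamma$, let $\cut(\Gamma)$ be the least size of a vertex set whose removal leaves no component with more than $|V\Gamma|/2$ vertices. The \emph{separation profile} \cite{BST} of $X$ is
$$
\sep_X(n)=\max\{\cut(\Gamma):\Gamma\subset X,\ |V\Gamma|\le n\}.
$$
If $\Gamma\subset X$ has at most $n$ vertices, then
\begin{equation}\label{eq:tw}
\cut(\Gamma)-1\le\tw(\Gamma)\le15\sep_X(n).
\end{equation}
The first inequality is standard, and the second is a theorem of Dvo\v r\'ak and Norin \cite{DN}.

A \emph{tree-partition} of $\Gamma$ is a partition $(V_s)$ of $V\Gamma$ into possibly empty sets, indexed by the vertices of a tree $T$, such that the ends of each edge lie in equal or adjacent parts. We use the following refinement of a result in \cite{DO}.

\begin{theorem}[Distel--Wood \cite{DW}]\label{thm:DW}
For every $\Delta$ there is $D$ such that every finite graph $\Gamma$ of maximum degree at most $\Delta$ has a tree-partition whose parts have size at most $D(\tw(\Gamma)+1)$ and whose tree has maximum degree at most $D$.
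\end{theorem}

\subsection{Wirings and load}
It is convenient to measure congestion at vertices. The \emph{load} of a wiring $f$ at $z\in VY$ is the number of vertices sent to $z$ plus the number of edges whose walk contains $z$. The load of $f$ is the maximum over all $z$.

A wiring of load at most $k$ is a coarse $k$-wiring. Conversely, if $\Gamma$ and $Y$ have maximum degrees at most $\Delta$ and $d$, then a coarse $k$-wiring has load at most $(1+\Delta+d)k$. Indeed, a walk through $z$ either uses an edge at $z$ or has both ends at $z$.

The next two lemmas are versions of observations in \cite{BH}.

\begin{lemma}\label{lem:regular}
Let $\varphi:Y\to Y'$ be regular. There is $C$ such that any graph with a wiring in $Y$ of load $\ell$ and volume $V$ has a wiring in $Y'$ of load at most $C\ell$ and volume at most $CV$.
\end{lemma}

\begin{proof}
Say $\varphi$ is $\kappa$-Lipschitz. Apply $\varphi$, and join consecutive vertices of each walk by geodesics. The new load at $z'$ is at most the sum of the old loads over $\varphi^{-1}(B(z',\kappa))$, a set of bounded size. The new image lies within $\kappa$ of the $\varphi$-image of the old one.
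\end{proof}

\begin{lemma}\label{lem:lower}
If $\Gamma$ has a wiring in $Y$ of load $\ell$ and volume $V$, then
$$
\tw(\Gamma)+1\le2\ell\,(15\sep_Y(V)+1).
$$
\end{lemma}

\begin{proof}
For $x\in V\Gamma$, let $U_x$ consist of the image of $x$ and the vertices on the walks of the edges at $x$. Each $U_x$ is connected, $U_x$ meets $U_y$ when $xy\in E\Gamma$, and no vertex lies in more than $2\ell$ of these sets. Take an optimal tree-decomposition of the image of the wiring, and replace each bag $\beta$ by $\{x:U_x\cap\beta\ne\emptyset\}$. This is a tree-decomposition of $\Gamma$. Now apply \eqref{eq:tw} to the image.
\end{proof}

We finish with the one target that will need separate treatment.

\begin{lemma}\label{lem:Z2}
An $n$-vertex graph of maximum degree at most $\Delta$ has a wiring in $\Z^2$ of load at most $\Delta+1$ and volume at most $n(\Delta n+1)$.
\end{lemma}

\begin{proof}
Send the $i$th vertex to $(i,0)$. If the $j$th edge joins vertices $i$ and $i'$, route it along the segments through $(i,0)$, $(i,j)$, $(i',j)$, $(i',0)$.
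\end{proof}

\section{Finitely presented groups}\label{sec:fp}

This section proves Theorem~\ref{thm:C}. Until its final proof, $Y$ is a Cayley graph of a one-ended finitely presented group $G$, and $\lambda\ge1$ bounds the lengths of the relators in a corresponding presentation.

\subsection{Idea of proof}
By Theorem~\ref{thm:DW}, a graph of treewidth $w$ looks like a tree of cables, each made of about $w$ wires.
\begin{enumerate}
\item We draw the tree in $Y$ so that disjoint edges stay far apart.
\item Along each edge we place a chain of balls of radius about $w/k$, each containing about $w/k$ disjoint spherical shells.
\item Shells from neighbouring balls cross, so each cable can be shared among them with about $k$ wires to a shell.
\end{enumerate}
Connected annuli are also the basis of the logarithmic lower bound on separation due to Hume and Mackay \cite{HM}. The device of keeping paths apart by running them at different constant heights, and attaching them to a transverse family, is used by MacManus \cite{Mac} to build fat minors.

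\subsection{Shells}
For $u\in G$ and an integer $t\ge0$, let $F(u,t)$ be the union of $B(u,t)$ and the finite components of its complement. This is a finite connected set, and its complement is connected since $G$ is one-ended. Let $\partial F(u,t)$ be the set of its vertices having a neighbour outside it. These all lie at distance exactly $t$ from $u$. The \emph{shell} $S(u,t)$ is the $\lambda$-neighbourhood of $\partial F(u,t)$.

The following is due to Babson and Benjamini \cite{BB}. We recall Tim\'ar's proof \cite{Tim}.

\begin{lemma}\label{lem:shell}
Every shell is connected.
\end{lemma}

\begin{proof}
Write $F=F(u,t)$. If $S(u,t)$ is disconnected, then $\partial F=P\sqcup Q$ with $P,Q$ non-empty and $\dist(P,Q)>\lambda$. Let $E_P$ be the set of edges from $P$ to the complement of $F$. As $F$ and its complement are connected, some cycle leaves $F$ at $P$ and returns at $Q$, using exactly one edge of $E_P$.

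Every closed walk crosses between $F$ and its complement an even number of times. A closed walk of length at most $\lambda$ cannot meet both $P$ and $Q$, so it traverses $E_P$ an even number of times. Such walks generate the cycle space modulo $2$, which is a contradiction.
\end{proof}

\begin{lemma}[Crossing lemma]\label{lem:cross}
Let $\gamma$ be a bi-infinite geodesic and $\rho\ge1$ an integer. Suppose that $\dist(u,\gamma(0))\le\rho$ and $u'=\gamma(4\rho)$. Then $S(u,t)$ meets $S(u',t')$ for all $t,t'\in[3\rho,4\rho]$.
\end{lemma}

\begin{proof}
Write $F=F(u,t)$ and $F'=F(u',t')$. Both contain $\gamma(2\rho)$. The vertex $\gamma(-2\rho)$ lies in $F$. It does not lie in $F'$, because the ray $\gamma((-\infty,-2\rho])$ avoids $B(u',t')$. In the same way, $\gamma(7\rho)\in F'\setminus F$.

Suppose the shells are disjoint. Then $S(u,t)$ is connected and avoids $\partial F'$, so it lies inside $F'$ or outside $F'$. In the first case the complement of $F'$ is infinite, connected and disjoint from $\partial F$. It is therefore disjoint from $F$, so $F\subset F'$. In the second case $F'$ is connected, meets $F$ and avoids $\partial F$, so $F'\subset F$. Both are impossible.
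\end{proof}

\subsection{Drawing a tree}
Suppose that $G$ is not virtually $\Z^2$. Then there is $c\in(0,1]$ such that
\begin{equation}\label{eq:growth}
|B(R)|\ge cR^3\quad\text{for all }R\ge1.
\end{equation}
Otherwise $G$ would be virtually nilpotent by Gromov's theorem, in the form proved in \cite{vdDW}. Its growth degree would be at most $2$, and the only one-ended such groups are virtually $\Z^2$.

\begin{lemma}\label{lem:tree}
Assume \eqref{eq:growth}. Let $T$ be a tree with $N$ vertices, let $r\ge1$, and put $R=\lceil5N^2|B(r)|/c\rceil$. There are a map $p:VT\to G$ and, for each edge $e=ss'$, a geodesic $P_e$ of length at most $R$ joining $p(s)$ to $p(s')$, such that $\dist(P_e,P_{e'})>r$ whenever $e$ and $e'$ have no common end.
\end{lemma}

\begin{proof}
Fix a geodesic from $1$ to each element of $B(R)$. Root $T$, and choose independent uniform elements $g_e\in B(R)$ for $e\in ET$. Send the root to $1$. If $e$ joins $s$ to its child $s'$, put $p(s')=p(s)g_e$, and let $P_e$ be the translate by $p(s)$ of the geodesic fixed for $g_e$.

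If $e$ and $e'$ have no common end, a third edge $f$ separates them, say with $e$ on the side of the root. Condition on all the variables except $g_f$. Then $P_e$ is fixed, while the vertices of $P_{e'}$ have the form $ag_fb$, where $a$ is fixed and $b$ ranges over a fixed set of at most $R+1$ elements. Hence
$$
\Pr\big[\dist(P_e,P_{e'})\le r\big]\le\frac{(R+1)^2|B(r)|}{|B(R)|}\le\frac{4|B(r)|}{cR}<\frac1{N^2}.
$$
A union bound over pairs of edges completes the proof.
\end{proof}

\subsection{Constructing the wiring}

\begin{proposition}\label{prop:upper}
For every $\Delta$ there is $C$ with the following property. If $\ell\ge C$, then every $n$-vertex graph $\Gamma$ of maximum degree at most $\Delta$ has a wiring in $Y$ of load at most $\ell$ and volume at most $Cn^3\exp(C\tw(\Gamma)/\ell)$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:regular} and~\ref{lem:Z2} we may assume \eqref{eq:growth}. We may also assume that $\Gamma$ is connected, since linking its components in a row raises the maximum degree by at most $2$ and the treewidth by at most $1$. Put $w=\tw(\Gamma)$. Take a tree-partition $(V_s)_{s\in VT}$ from Theorem~\ref{thm:DW}, and put $m=D(w+1)$. The non-empty parts span a subtree, and we discard the others. If only one part remains, we add an empty neighbour. Thus $T$ has $N$ vertices, where $2\le N\le n+1$.

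Let $q\ge1$ be an integer, to be chosen at the end. Put $\rho=(2\lambda+1)q$ and
$$
t_i=3\rho+(2\lambda+1)(i-1)\qquad(1\le i\le q).
$$
Fix a bi-infinite geodesic $\gamma$ with $\gamma(0)=1$, which exists in any infinite Cayley graph. For $u\in G$ define
$$
A_i(u)=S(u,t_i),\qquad A_i'(u)=S(u\gamma(4\rho),t_i).
$$
These shells lie in $B(u,8\rho)$. For fixed $u$, the $A_i(u)$ are pairwise disjoint, as are the $A'_i(u)$. Lemma~\ref{lem:cross}, applied to the geodesic $u\gamma$, gives
\begin{equation}\label{eq:meet}
A_i'(u)\cap A_j(v)\ne\emptyset\quad\text{for all $i,j$, whenever }\dist(u,v)\le\rho.
\end{equation}

Draw $T$ using Lemma~\ref{lem:tree} with $r=16\rho$. On each $P_e$, mark the initial vertex, every $\rho$th vertex after it, and the final vertex. Set
$$
W_{e,i}=\bigcup_{u\text{ marked on }P_e}\big(A_i(u)\cup A'_i(u)\big).
$$
By Lemma~\ref{lem:shell} and \eqref{eq:meet}, the set $W_{e,i}$ is connected, and it meets $A_j(p(s))$ for both ends $s$ of $e$ and every $j$.

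We next bound the overlap of these sets at a vertex $z$. The edges $e$ with $\dist(z,P_e)\le8\rho$ pairwise share an end, so they form a star and there are at most $D$ of them. Since $P_e$ is geodesic, at most $18$ of its marked vertices lie within $8\rho$ of $z$. Each of these accounts for at most two indices $i$ with $z\in W_{e,i}$. So $z$ lies in $W_{e,i}$ for at most $36D$ pairs $(e,i)$. If $z\in A_j(p(s))$, then $s$ is an end of one of the edges just counted, and $j$ is determined by $s$. So this happens for at most $2D$ pairs $(s,j)$.

We can now define the wiring. Share the vertices of $V_s$ among the $q$ shells $A_j(p(s))$, at most $\lceil m/q\rceil$ to a shell, and send each to any vertex of its shell. Assign each edge $xy$ of $\Gamma$, where $x\in V_s$ and $y\in V_{s'}$, to an edge $e$ of $T$ whose ends include $s$ and $s'$. Each $e$ receives at most $2\Delta m$ edges. Share these among the sets $W_{e,i}$, at most $\lceil2\Delta m/q\rceil$ to a set. The union of the shell of $x$, the set assigned to $xy$, and the shell of $y$ is connected, and we route $xy$ inside it.

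The load is at most
$$
2D(1+\Delta)\lceil m/q\rceil+36D\lceil2\Delta m/q\rceil\le C_1\Big(\frac{w+1}{q}+1\Big),
$$
where $C_1$ depends only on $\Delta$. For $\ell\ge2C_1$, take $q=\lceil2C_1(w+1)/\ell\rceil$. Then the load is at most $\ell$, and $q\le2C_1w/\ell+2$. The wiring lies within $8\rho$ of the geodesics $P_e$, so its volume is at most
$$
N(R+1)|B(8\rho)|\le7c^{-1}N^3|B(16\rho)|\,|B(8\rho)|.
$$
Balls grow at most exponentially and $\rho=(2\lambda+1)q$, so this has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Dunwoody's theorem \cite{Dun}, a finitely presented group which is not virtually free has a one-ended finitely presented subgroup. Apply Proposition~\ref{prop:upper} to this subgroup, with $\ell$ a small enough constant multiple of $k$, and then apply Lemma~\ref{lem:regular} to the inclusion.
\end{proof}

\section{Hyperbolic groups without two-ended splittings}\label{sec:rigid}

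Here we prove Theorem~\ref{thm:B}. Let $Y$ be as in that theorem, and let $Z$ be its Gromov boundary, with a visual metric scaled to have diameter $1/2$.

\subsection{Idea of proof}
We replace each vertex of a wiring by a random vertex a fixed distance further from the base point, and each edge by a random walk at that depth. Paths in $Z$ can be steered around any finite set, so by Menger's theorem these walks can be made unlikely to visit any given vertex. The local lemma then gives an outcome in which the load has halved everywhere. This last step is a standard form of randomised rounding.

\subsection{Paths in the boundary}
The space $Z$ is compact, connected and doubling. It is locally connected \cite{BM,Swa} and has no local cut points \cite{Bow}. By Bonk--Kleiner \cite{BK} and Mackay \cite{Mack}, there is therefore $L\ge1$ such that the following hold.
\begin{itemize}
\item[(L1)] Any $a,b\in Z$ are joined by a path of diameter at most $L\dist(a,b)$.
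\item[(L2)] For all $z\in Z$ and $r>0$, any two points of $\{r\le\dist(z,\cdot)\le2r\}$ are joined by a path in $\{r/L\le\dist(z,\cdot)\le2Lr\}$.
\end{itemize}
By connectedness, for each $z\in Z$ and $t\in[0,1/4]$ some point lies at distance exactly $t$ from $z$.

\begin{lemma}\label{lem:avoid}
For every $N$ there is $\eta\in(0,1)$ with the following property. Let $F\subset Z$ have at most $N$ points, and let $\alpha$ be a path whose ends lie at distance at least $\tau>0$ from $F$. Then some path with the same ends lies in the $\tau$-neighbourhood of $\alpha$ and stays at distance at least $\eta\tau$ from $F$.
\end{lemma}

\begin{proof}
List $F$ as $z_1,z_2,\ldots$, put $r_j=\tau(12L^2)^{-j}$ for $j\ge0$, and treat the points in order. If the current path meets $B(z_j,r_j)$, use (L2) to replace the portion between its first and last visits to that ball. The resulting path stays at distance at least $r_j/L$ from $z_j$, and lies within $3Lr_j$ of the previous one. Now
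$$
\sum_{i>j}3Lr_i\le\frac{3Lr_j}{12L^2-1}\le\frac{r_j}{2L}.
$$
So the final path stays at distance at least $r_j/(2L)$ from $z_j$. Taking $j=0$ shows that it lies within $\tau$ of $\alpha$. Thus $\eta=(12L^2)^{-N}/(2L)$ works.
\end{proof}

\subsection{Spreading out an edge}
We work in a standard model of $Y$. For $n\ge0$ choose a maximal $2^{-n}$-separated set $Z_n\subset Z$. The \emph{hyperbolic filling} $\Omega$ has a vertex $(z,n)$ for each $z\in Z_n$, which we say has \emph{position} $z$ and \emph{level} $n$. Distinct vertices $(z,n)$ and $(z',n')$ are adjacent if
$$
|n-n'|\le1\quad\text{and}\quad\dist(z,z')\le4\cdot2^{-\min(n,n')}.
$$
The graph $\Omega$ has bounded degree, as $Z$ is doubling, and it is quasi-isometric to $Y$; see \cite{BP}.

Any path in $Z$ can be \emph{traced} at level $m$. By this we mean that there is a walk at level $m$ whose positions lie within $2^{-m}$ of the path, and which begins and ends at any prescribed vertices of level $m$ within $2^{-m}$ of the ends of the path. To find it, sample the path in steps of size at most $2^{-m}$ and move each sample to a nearby point of $Z_m$.

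\begin{lemma}[Spreading lemma]\label{lem:spread}
There is $C_0$ such that for every $N\ge2$ there is $K$ with the following property. One can choose vertices $x^1,\ldots,x^N$ for each $x\in V\Omega$, and walks $P_{xy}^{ijl}$ from $x^i$ to $y^j$ for each pair $(x,y)$ of equal or adjacent vertices and all $i,j,l\in\{1,\ldots,N\}$, so that:
\begin{enumerate}
\item each $P_{xy}^{ijl}$ lies in $B(x,K)$;
\item each vertex of $\Omega$ is visited by the walks of at most $C_0$ pairs $(x,y)$;
\item for each pair $(x,y)$, each vertex lies on $P_{xy}^{ijl}$ for at most $C_0N^2$ triples $(i,j,l)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\eta$ from Lemma~\ref{lem:avoid}, and an integer $s$ with $2^{-s}<\eta/(4N^2)$. For $x=(z,n)$, choose a point $a_i(x)\in Z$ at distance $i2^{-n}/(4N)$ from $z$. Let $x^i$ be a vertex of level $n+s$ with position within $2^{-n-s}$ of $a_i(x)$.

Fix a pair $(x,y)$. By reversing walks, we may assume that $x=(z,n)$ and that $y$ has level $n$ or $n+1$. Put $\sigma=2^{-n}/N$ and $\tau=\sigma/(4N)$, so that $2^{-n-s}<\eta\tau$. Fix also $i$ and $j$, and write $a=a_i(x)$ and $b=a_j(y)$. Let $\Lambda$ be the finite subgraph of $\Omega$ induced by the vertices of level $n+s$ with position within $(5L+2)2^{-n}$ of $z$. Let $\Lambda_a$ and $\Lambda_b$ be the sets of its vertices with position within $\sigma$ of $a$ and of $b$, respectively.

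We claim that no set of fewer than $N$ vertices meets every path from $\Lambda_a$ to $\Lambda_b$ in $\Lambda$. Let $F$ be the set of positions of fewer than $N$ vertices. Choose $N$ points at distances $2\tau,4\tau,\ldots,2N\tau=\sigma/2$ from $a$. A point of $F$ is at distance less than $\tau$ from at most one of them, so one of them, say $a'$, satisfies $\dist(a',F)\ge\tau$. Choose $b'$ near $b$ in the same way. Then $\dist(z,a')\le2^{-n-1}$ and $\dist(a',b')\le5\cdot2^{-n}$. By (L1) and Lemma~\ref{lem:avoid}, there is a path from $a'$ to $b'$ in $B(z,(5L+1)2^{-n})$ which stays at distance at least $\eta\tau$ from $F$. Tracing it at level $n+s$ gives a walk in $\Lambda$ from $\Lambda_a$ to $\Lambda_b$ whose positions avoid $F$. This proves the claim.

By Menger's theorem, $\Lambda$ contains $N$ disjoint paths from $\Lambda_a$ to $\Lambda_b$. Extend each of them to $x^i$ and $y^j$ by tracing paths given by (L1), with a final change of level if necessary. The extensions have positions within $(L+1)\sigma$ of $a$ or $b$. Call the resulting walks $P_{xy}^{ij1},\ldots,P_{xy}^{ijN}$.

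Every vertex on these walks has level $n+s$ or $n+s+1$, and position within $(5L+6)2^{-n}$ of $z$. This gives (1). It also gives (2), with a bound independent of $N$: the level of a vertex leaves two possibilities for $n$, and doubling then leaves boundedly many for $z$.

For (3), fix a vertex with position $z''$. Call $i$ \emph{bad} if $\dist(a_i(x),z'')\le(L+1)\sigma$, and likewise call $j$ bad if $\dist(a_j(y),z'')\le(L+1)\sigma$. The distances of the points $a_i(x)$ from the position of $x$ form an arithmetic progression with difference at least $\sigma/8$, and the same holds for $y$. So each of $i$ and $j$ has at most $16L+17$ bad values. If neither is bad, the vertex lies on no extension, and hence on $P_{xy}^{ijl}$ for at most one $l$. The number of triples is therefore at most $(32L+35)N^2$.
\end{proof}

\subsection{Halving the load}

\begin{proposition}\label{prop:halve}
For every $\Delta$ there are $\ell_0$ and $A$ with the following property. Suppose a graph $\Gamma$ of maximum degree at most $\Delta$ has a wiring in $\Omega$ of volume $V$ and load at most $\ell$, where $\ell\ge\ell_0$. Then it has one of volume at most $AV$ and load at most $\ell/2$.
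\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:spread} with $N\ge8C_0^2$. Let $f$ be the given wiring. We may assume that its walks are paths. Subdivide $\Gamma$ to obtain a graph $\Gamma'$, with one new vertex for each interior vertex of each path. Then $f$ sends the ends of each edge of $\Gamma'$ to equal or adjacent vertices. Orient the edges of $\Gamma'$ arbitrarily. Each pair $(x,y)$ is the image of at most $\ell$ of them.

Give every vertex and every edge of $\Gamma'$ an independent uniform label in $\{1,\ldots,N\}$. Send a vertex with image $x$ and label $i$ to $x^i$. Send an edge with image $(x,y)$ and label $l$, whose ends have labels $i$ and $j$, to $P_{xy}^{ijl}$. Concatenating gives a random wiring of $\Gamma$. It lies in the $K$-neighbourhood of the old one, so its volume is at most $AV$ for a constant $A$.

For $v\in V\Omega$, let $\Xi_v$ count the vertices of $\Gamma$ sent to $v$ and the edges of $\Gamma'$ whose new walk contains $v$. This bounds the new load at $v$. By Lemma~\ref{lem:spread}(2) and (3), $\Xi_v$ is a sum of at most $2C_0\ell$ indicator variables, each of mean at most $C_0/N$. For the vertices of $\Gamma$ we use here that $x^i$ lies on every $P_{xx}^{ijl}$. Hence $\mathbb E\,\Xi_v\le\ell/4$.

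The variable $\Xi_v$ depends on at most $6C_0\ell$ labels, and changing one label changes it by at most $\Delta+2$. The bounded differences inequality \cite{McD} gives
$$
\Pr[\Xi_v>\ell/2]\le\exp\Big(-\frac{\ell}{48C_0(\Delta+2)^2}\Big).
$$
Only finitely many of these events are non-empty. By Lemma~\ref{lem:spread}(1), $\Xi_v$ and $\Xi_{v'}$ depend on disjoint sets of labels when $\dist(v,v')>2K+2$. So the events have a dependency graph whose degree is bounded independently of $\ell$. If $\ell_0$ is large enough, the Lov\'asz local lemma \cite{AS} gives an outcome in which none of them occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Start with a coarse $k$-wiring in $Y$ of volume $V$. By Lemma~\ref{lem:regular}, we obtain a wiring in $\Omega$ of load at most $C'k$ and volume at most $C'V$, where $C'$ depends only on $Y$ and $\Delta$. At most $\lceil\log_2(C'k)\rceil$ applications of Proposition~\ref{prop:halve} bring the load down to at most $\ell_0$. They multiply the volume by at most $A(C'k)^{\log_2A}$. A second application of Lemma~\ref{lem:regular} returns us to $Y$.
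\end{proof}

\section{Surface groups}\label{sec:surface}

In this section $Y$ is a Cayley graph of a virtual surface group. It is quasi-isometric to the hyperbolic plane, so $\sep_Y(n)=O(\log(n+1))$ by \cite{BST}.

\begin{proof}[Proof of Corollary~\ref{cor:D}]
The upper bound follows from Theorem~\ref{thm:C} and \eqref{eq:tw}. For the lower bound, take $\Gamma\subset X$ with at most $n$ vertices and $\cut(\Gamma)=\sep_X(n)$. It has a wiring of load $O(k)$ and volume $V\le\wir^k_{X\to Y}(n)$. By \eqref{eq:tw} and Lemma~\ref{lem:lower},
$$
\sep_X(n)\le\tw(\Gamma)+1=O\big(k\log(V+1)\big).\qedhere
$$
\end{proof}

\subsection{A source of intermediate separation}
We take our source from the following result.

\begin{theorem}[Lazarovich--Le Coz \cite{LL}]\label{thm:LL}
There is a hyperbolic group $H$, which is an amalgam of two surface groups over an infinite cyclic subgroup, whose separation profile is not $O(\log n)$.
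\end{theorem}

Carrasco and Mackay \cite{CM} compute the Ahlfors regular conformal dimension of the boundary of a hyperbolic group which is not virtually free and splits over elementary subgroups. It is the maximum of $1$ and the conformal dimensions of the boundaries of the infinite vertex groups. In particular, $\partial H$ has conformal dimension $1$.

This forces the separation profile to be subpolynomial. Bounds of this kind are due to Hume, Mackay and Tessera \cite{HMT}; we include a proof of the version we need.

\begin{lemma}\label{lem:subpoly}
If $X$ is a Cayley graph of $H$, then $\sep_X(n)=O(n^{1-1/p})$ for every $p>1$.
\end{lemma}

\begin{proof}
Let $\overline H=H\cup\partial H$. Call a function $u:\overline H\to\mathbb R$ \emph{admissible} if it is continuous and $\sum_{xy\in EX}|u(x)-u(y)|^p<\infty$. Since $p$ exceeds the conformal dimension, admissible functions separate the points of $\partial H$ \cite{BP,BoK}. Indicator functions of vertices are admissible, so admissible functions separate all points of $\overline H$.

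Write $(a|b)_o$ for the Gromov product. Choose $\delta$ so that, on any geodesics $[o,a]$ and $[o,b]$, the points at a common distance $t\le(a|b)_o$ from $o$ are within $\delta$ of each other. Fix an integer $t>2\delta$. The closure of
$$
\Pi=\{(a,b)\in H^2:a\ne b,\ (a|b)_1<t\}
$$
in $\overline H\times\overline H$ is compact and misses the diagonal. So there are admissible functions $u_1,\ldots,u_m$ such that every $(a,b)\in\Pi$ satisfies $|u_i(a)-u_i(b)|>1$ for some $i$.

Let $\Gamma\subset X$ have $n$ vertices. After a translation, we may assume that the function $o\mapsto\sum_{b\in V\Gamma}\dist(o,b)$ is minimised at $o=1$. Then for each $a\in V\Gamma$, at least $n/4$ vertices $b\in V\Gamma$ satisfy $(a|b)_1<t$. Otherwise, moving $o$ a distance $t$ towards $a$ would change the sum by at most $\frac34n(\delta-t)+\frac14nt<0$.

Choose $\theta\in[0,1]$ uniformly at random. Delete the ends of every edge $xy$ of $\Gamma$ such that $\lfloor u_i(x)+\theta\rfloor\ne\lfloor u_i(y)+\theta\rfloor$ for some $i$. By H\"older's inequality, the expected number of such edges is at most
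$$
\sum_{i=1}^m\sum_{xy\in E\Gamma}|u_i(x)-u_i(y)|=O(n^{1-1/p}).
$$
On a remaining component each $u_i$ varies by less than $1$. Such a component therefore contains no pair from $\Pi$, and has at most $3n/4+1$ vertices. For large $n$, repeating this twice more on the largest component leaves no component with more than $n/2$ vertices.
\end{proof}

\subsection{Failure of stabilisation}
It remains to compare the two sides of Corollary~\ref{cor:D} for this source.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $X$ be a Cayley graph of $H$, and write $s=\sep_X$. Take $C\ge1$ from Corollary~\ref{cor:D} and an integer $M\ge4C^2$. Let $k\ge M$. The profile $\wir^k_{X\to Y}$ is finite by that corollary.

Suppose that for some integer $A\ge2$ and all $n$,
$$
\wir^k_{X\to Y}(n)\le A\wir^{Mk}_{X\to Y}(An)+A.
$$
Apply the lower bound of Corollary~\ref{cor:D} with parameter $k$, and the upper bound with parameter $Mk$. This gives
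$$
s(n)\le Ck\Big(\log(A+1)+\frac{C\,s(An)}{Mk}+C\log(An+1)\Big).
$$
Hence there is $B>0$ such that
\begin{equation}\label{eq:rec}
s(n)\le\tfrac14s(An)+B\log n\qquad\text{for all }n\ge2.
\end{equation}

Call an integer $n\ge A$ \emph{good} if $s(n)\ge2B\log n$. By Theorem~\ref{thm:LL}, a good integer exists. If $n$ is good, then \eqref{eq:rec} gives
$$
s(An)\ge2s(n)\ge4B\log n\ge2B\log(An),
$$
so $An$ is good too. By induction, $s(A^jn)\ge2^js(n)$ for all $j\ge0$. This contradicts Lemma~\ref{lem:subpoly} when $p$ is so close to $1$ that $A^{1-1/p}<2$.
\end{proof}

\end{document}
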